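# Universal Logarithmic Correction to the Load Distribution in Scale-free Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the load, the traffic that crosses a vertex when all pairs of vertices exchange a unit packet along shortest paths, in the static model of scale-free networks with $N$ vertices. For every degree exponent $2<\gamma<3$ and every mean degree, we prove that the mean fraction of vertices with load above $Nx$ is of order $1/(x\ln x)$. We also prove that the mean load of the vertex of rank $i$ is of order $N^2/[i\ln(N/i)]$. Both laws hold up to constant factors, for $x$ and $N/i$ ranging from a constant to a power of $N$. Thus the load exponent is universal in this model, but it equals $2$ instead of the conjectured $2.2$. The inverse-square law known from trees and from scaling arguments acquires a universal logarithmic correction.

PACS numbers: 89.75.Hc, 89.75.Da, 02.50.-r

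Many technological, biological and social systems form graphs whose degree distribution is a power law, $P_D(k)\sim k^{-\gamma}$ [1]. The exponent $\gamma$ of these scale-free (SF) networks varies from system to system, usually between 2 and 3. Goh, Kahng and Kim (GKK) [2] proposed that a universal exponent appears when one looks at transport. They introduced the load $\ell$ of a vertex, a close relative of Freeman's betweenness [3], and their simulations gave $P_L(\ell)\sim\ell^{-\delta}$ with $\delta\approx2.2$ throughout $2<\gamma\le3$. For their static model they reported $\ell_i\sim(N\ln N)(N/i)^{0.8}$ at the vertex of rank $i$. The exponent was later used to classify real networks [4].

The conjecture has remained in dispute. Barthélemy found numerically that $\delta$ varies with $\gamma$ [5]. In reply, Goh *et al.* reported a value below 2.2 for a larger static network, found 2.2 again for sparse growing networks, and left the question open [6]. Bareinboim and Barbosa questioned the power law itself [7]. Exact results concern trees, for which $\delta=2$ [8,9].

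For networks with loops, the closest result is that of Narayan and Saniee [10]. From a scaling hypothesis, supported by simulations of preferential attachment networks, they argued that $\ell\sim Nk^{\gamma-1}$ and $P_L(\ell)\sim\ell^{-2}$. Their argument takes the mean distance to be of order $\ln N$ and assumes that the load at fixed degree is not broadly distributed. For $2<\gamma<3$, however, distances are of order $\ln\ln N$ [11]. Although individual shortest paths in this regime are well understood [12], we know of no derivation of the load distribution.

In this Letter, we determine that distribution for the static model, without any scaling hypothesis or simulation. We find that it is not a pure power law.

To be specific, a unit packet is sent between every ordered pair of vertices in the same component. At each vertex on its way, it is divided equally among the neighbors that are one step closer to its target. The load $\ell_v$ is the total amount passing through $v$. This is the rule of GKK; it differs from betweenness, which weights all shortest paths equally [13]. We omit packets that start or end at $v$. Counting them adds at most $2N$ to each load and changes none of our results.

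We write $\mathbb E$ for the ensemble average. The letters $c,C$ denote positive constants that depend only on $\gamma$ and the mean degree, and $f\asymp g$ means $c\le f/g\le C$. We prove that, for every $2<\gamma<3$ and every mean degree, there are $x_0$ and $\epsilon>0$ such that for all large $N$

$$\mathbb E\,\ell_i\asymp\frac{N^2}{i\,\ln(N/i)},\qquad x_0\le N/i\le N^\epsilon,\tag{1}$$

$$\frac1N\sum_i{\rm Prob}(\ell_i>Nx)\asymp\frac1{x\ln x},\qquad x_0\le x\le N^\epsilon.\tag{2}$$

With logarithmic bins of sufficiently large fixed ratio, Eq. (2) reads $P_L(\ell)\asymp N/[\ell^2\ln(\ell/N)]$.

We use the static model in its standard independent-edge form [14,15]. Put $\kappa=\gamma-2\in(0,1)$ and $\alpha=1/(1+\kappa)$. Vertices $i\ne j$ are joined independently with probability

$$p_{ij}=1-e^{-w_iw_j/N},\qquad w_i=\frac{\sqrt{2m}\,N\,i^{-\alpha}}{\sum_jj^{-\alpha}}=a\,(N/i)^\alpha.\tag{3}$$

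The mean degree tends to $2m$, and $a\asymp1$. For $k\ge a$, comparison with integrals gives

$$\frac1N\sum_{w_u>k}w_u^r\le Ck^{r-1-\kappa}\ \ (r<1+\kappa),\qquad \frac1N\sum_{w_u\le k}w_u^r\le Ck^{r-1-\kappa}\ \ (r>1+\kappa).\tag{4}$$

For $r=1+\kappa$ the second sum is $O(\ln(2+k))$. The number of weights in $(k,2k]$ is $\asymp Nk^{-1-\kappa}$ when $a\le k\le w_1/4$.

Our results follow from three estimates on a vertex $v$ of weight $w$. Let $y_0$ be a large constant. If $y_0\le w\le N^\epsilon$, then

$$\mathbb E\,\ell_v\ge cN\,w^{1+\kappa}/\ln w.\tag{5}$$

Moreover, for any $y$ with $\max(w,y_0)\le y\le N^\epsilon$, the load splits into nonnegative parts, $\ell_v=\ell'+\ell''$, such that

$$\mathbb E\,\ell'^2\le CN^2\,\frac{w\,y^{1+2\kappa}}{\ln^2y},\tag{6}$$

$$\mathbb E\,\ell''\le CN\left[\frac{w^2y^{\kappa-1}}{\ln y}+\frac{w^{1+\kappa}}{\ln^3y}\right].\tag{7}$$

Taking $y=w$ gives Eq. (1), because $w_i^{1+\kappa}\asymp N/i$.

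For the lower bound in Eq. (2), take $y=Kw$ with $K$ a large constant. For large $w$, the bound (7) is less than half the bound (5). Hence $\mathbb E\ell'\ge cNw^{1+\kappa}/\ln w$, and Eq. (6) gives $\mathbb E\ell'^2\le C(\mathbb E\ell')^2$. By the Paley–Zygmund inequality, $\ell'\ge\mathbb E\ell'/2$ with probability at least $c$. Now choose $W$ so that $W^{1+\kappa}/\ln W$ is a large multiple of $x$. There are $\asymp N/(x\ln x)$ vertices with weight in $(W,2W]$, and each has load above $Nx$ with probability at least $c$.

For the upper bound, set $W^{1+\kappa}/\ln W=x$. At most $CN/(x\ln x)$ vertices have weight above $W$. For the others take $y=\sqrt{wW}$, so that $\ln y\asymp\ln W$. Markov's inequality and Eqs. (4), (6) and (7) give

$$\sum_{w_v\le W}{\rm Prob}(\ell'>Nx/2)\le\frac{CW^{1/2+\kappa}}{x^2\ln^2W}\sum_{w_v\le W}w_v^{3/2+\kappa}\le\frac{CN}{x\ln x},$$

$$\sum_{w_v\le W}{\rm Prob}(\ell''>Nx/2)\le\frac Cx\sum_{w_v\le W}\left[\frac{w_v^{(3+\kappa)/2}W^{(\kappa-1)/2}}{\ln W}+\frac{w_v^{1+\kappa}}{\ln^3W}\right]\le\frac{CN}{x\ln x}.$$

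It remains to prove Eqs. (5)–(7). We call a quantity *negligible* if it is $O(N^{-c})$ with $c$ independent of $\epsilon$. Since $\epsilon$ is chosen last, such terms can be dropped even after multiplication by a fixed power of $y$.

First, we describe how traffic is shared among vertices at the same distance from a target $s$. The target is uniformly random unless it is summed over. Let $L_n$ be the layer of vertices at distance $n$ from $s$, put $M=N/w_1\asymp N^{\kappa/(1+\kappa)}$, and define

$$S_n=\sum_{u\in L_n}w_u,\qquad T_n=\sum_{u\in L_n}\min(w_u,M),\qquad V_n=\sum_{j\le n}S_j,\qquad h_n=V_n/N.$$

Let $X(u)\le N$ be the traffic addressed to $s$ that passes through $u$, so that $\ell_v=\sum_sX(v)$. The *parents* of $z\in L_{n+1}$ are its neighbors in $L_n$. Let $\theta_{zu}$ be the reciprocal of their number if $u$ is one of them, and zero otherwise. As in breadth-first computations of the load [16],

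$$X(u)=\sum_{z\in L_{n+1}}[1+X(z)]\,\theta_{zu},\qquad u\in L_n,\quad n\ge1.\tag{8}$$

Given all the layers, the parent sets of different vertices are independent. Each is drawn with probabilities $p_{zu}$ and conditioned to be nonempty. The conditional mean of $\theta_{zu}$ is therefore

$$q_{zu}=\frac{p_{zu}}{1-\prod_{u'}(1-p_{zu'})}\int_0^1\prod_{u'\ne u}(1-tp_{zu'})\,dt,$$

where $u'$ runs over $L_n$. Put $\mu=\sum_{u'}p_{zu'}$. The denominator is $\asymp\min(1,\mu)$. The integral is at least $1/(1+\mu)$ by Jensen's inequality, and at most $\int_0^1e^{-t(\mu-1)}dt\le C/(1+\mu)$. Thus $q_{zu}\asymp p_{zu}/\mu$. Since $w_z\le N/M$, we have $c\,w_z\min(w_u,M)/N\le p_{zu}\le w_zw_u/N$, and so

$$c\,\min(w_u,M)/S_n\le q_{zu}\le Cw_u/T_n.\tag{9}$$

The factors $1+X(z)$ in Eq. (8) depend only on deeper parent sets. They add up to the number $R_n$ of vertices in the layers beyond $L_n$. Hence, for $v\in L_n$ with $w\le M$,

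$$cR_n\,w/S_n\le\mathbb E[X(v)\,|\,{\rm layers}]\le CN\,w/T_n.\tag{10}$$

Next, we study the growth of the layers. Given $L_0,\dots,L_n$, each remaining vertex $u$ joins $L_{n+1}$ independently with probability $1-e^{-w_uS_n/N}$. Following Sellke [17], we give each $u$ an independent Poisson process of rate $w_u/N$ with first point $\xi_u$. We can then take $L_{n+1}=\{u\ne s:V_{n-1}<\xi_u\le V_n\}$, with $V_{-1}=0$.

Put $Y=M^{1/4}$, and let $\tau$ be the first index with $V_\tau>Y$. The *early stage* consists of $L_0,\dots,L_\tau$, or of all the layers if there is no such index. If every Poisson point is counted, and not only the first, $S_n$ becomes a branching process, as in Ref. [15]. Its averages $\mathbb E_B$ satisfy

$$\mathbb E_B[e^{-\lambda S_{n+1}}|S_n]=e^{-S_n\psi(\lambda)},\qquad\psi(\lambda)=\frac1N\sum_uw_u(1-e^{-\lambda w_u}).\tag{11}$$

The two processes agree throughout the early stage unless $s$ has a point in $[0,Y]$ or some vertex has two. This has probability at most $Y/M+\sum_u(w_uY/N)^2\le CY/M$. The same bound holds when $v$ is deleted from the graph. Thus, for any early-stage quantity bounded by $CY$, replacing $\mathbb E$ by $\mathbb E_B$ causes a negligible error.

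Replacing sums by integrals changes $\psi$ by $O(1/M)$ and $\psi'$ by $O(\lambda^{-2}/N)$. For $Y^{-3/\kappa}\le\lambda\le1$ this gives, with $A\asymp1$,

$$\psi(\lambda)=A\lambda^\kappa[1+O(\lambda^{1-\kappa}+Y^{-1})],\qquad\lambda\psi'(\lambda)=\kappa A\lambda^\kappa[1+O(\lambda^{1-\kappa}+Y^{-1})].\tag{12}$$

The function $\psi$ is increasing and strictly concave, and so is its limit as $N\to\infty$. It has a unique positive fixed point $\lambda_*$, where its slope is below one. We fix constants $b$ and $\rho$ with $b<\lim\lambda_*$ and $\lim\psi'(b)<\rho<1$.

The logarithm in our results comes from the iterates $\lambda_0=\lambda$, $\lambda_{n+1}=\psi(\lambda_n)$. They encode the doubly exponential growth of branching processes with infinite mean [18]. Write $\lambda_n'=d\lambda_n/d\lambda=\prod_{j<n}\psi'(\lambda_j)$. Iterating Eq. (11) and differentiating,

$$\mathbb E_B[S_ne^{-\lambda S_n}|S_0]=\lambda_n'\,S_0e^{-\lambda_nS_0}.\tag{13}$$

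The average of $S_0e^{-\lambda_nS_0}$ over $s$ is $\asymp1$, since $\lambda_n$ is bounded.

Let $c_0$ be a small constant, let $Y^{-3/\kappa}\le\lambda\le c_0$, and let $J$ be the first index with $\lambda_J>c_0$. For $n\le J$, Eq. (12) gives $\ln(1/\lambda_n)=\kappa^n\ln(1/\lambda)+O(1)$. In particular $\kappa^J\asymp1/\ln(1/\lambda)$. It also gives

$$\frac{\lambda\lambda_n'}{\lambda_n}=\prod_{j<n}\frac{\lambda_j\psi'(\lambda_j)}{\psi(\lambda_j)}\asymp\kappa^n,$$

because $\sum_{j<J}(\lambda_j^{1-\kappa}+Y^{-1})$ is bounded. The terms $\kappa^n\lambda_n$ grow at least geometrically up to $n=J$. The iterates then pass $b$ in a bounded number of steps, so $\lambda_n'\le C\rho^{n-J}\lambda_J'$ for $n>J$. Summing over $n$, we obtain

$$G(\lambda)\equiv\sum_{n\ge0}\mathbb E_B[S_ne^{-\lambda S_n}]\asymp\frac1{\lambda\ln(1/\lambda)}.\tag{14}$$

Consequently, for small $\lambda\ge Y^{-2}$,

$$H(\lambda)\equiv\sum_{n\ge1}\mathbb E_B[S_{n-1}e^{-\lambda S_n}]=G(\psi(\lambda))\asymp\frac{\lambda^{-\kappa}}{\ln(1/\lambda)}.\tag{15}$$

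By monotonicity, $H(\lambda)\le C$ for larger $\lambda$.

We need to know which histories dominate this sum. Put $n_0=C_1\ln\ln y$, with $C_1$ large, and $k_j=y^{\kappa^j}\ln^2y$. Call an index $n\ge1$ *slow* if $n\le n_0$ and $S_{n-j}\le k_j$ for all $1\le j\le n$. A slow index has $V_{n-1}\le n_0k_1\le Y$. We claim that for $\lambda\ge1/y$

$$\sum_n\mathbb E_B[S_{n-1}e^{-\lambda S_n};\ n\ \text{not slow}]\le C(1+\lambda^{-\kappa})/\ln^3y.\tag{16}$$

For the terms $n>n_0$ this follows from the factor $\rho^{n-J}$, since $J=O(\ln\ln y)$. For the remaining terms it suffices to take $\lambda=1/y$, for which $\lambda_j\ge cy^{-\kappa^j}$ for all $j$. Condition on $S_{n-j}=x>k_j$. By Eq. (13) and the inequality $\lambda\psi'\le\psi$, the conditional mean of $S_{n-1}e^{-\lambda S_n}$ is at most

$$(\lambda_j/\lambda_1)\,xe^{-\lambda_jx}\le Cy\,e^{-c\ln^2y}.$$

Summing over at most $n_0^2$ pairs $(n,j)$ proves Eq. (16).

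We also need early-stage quantities to be self-averaging. If $f(s)\in[0,1]$ depends only on the early stage, then

$${\rm Var}\Big[\frac1N\sum_sf(s)\Big]\le CY^2/N.\tag{17}$$

Indeed, let $K_s$ be the union of the layers with $V_n\le Y$. Then $f(s)$ depends only on the vertex pairs touching $K_s$. Explore from independent targets $s$ and $s'$ in two independent graphs. Form a third graph that copies the first on the pairs touching $K_s$, and the second elsewhere. It has the correct distribution. It reproduces both early stages unless $K_s$ meets the early stage of $s'$, or $K_{s'}$ meets that of $s$. A vertex $u$ lies in the early stage of a random target with probability at most $(1+w_uY)/N$, and $K_s$ has weight at most $Y$. The exceptional probability is thus at most $CY^2/N$, which proves Eq. (17).

After the early stage, the growth is controlled by laws of large numbers. The following statements hold uniformly in $x$, except with probability smaller than any power of $N$.

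(a) For $Y/2\le x\le N/Y$, the vertices with $w_u\le Y$ and $x/2<\xi_u\le x$ have total weight at least $cxY^{1-\kappa}$.

(b) For $N/Y\le x\le bN$, we have $\sum_{\xi_u\le x}w_u=[1+o(1)]N\psi(x/N)$ and $\sum_{\xi_u>x}w_u^2\le[1+o(1)]N\psi'(x/N)$.

(c) We have $\sum_{\xi_u>bN}w_u^3\le CN$, and at least $cN$ vertices have $\xi_u\le bN$.

These follow from Chernoff bounds on a fine grid of $x$, together with monotonicity. In (a), the terms are at most $Y$ and the mean is at least $cY^{2-\kappa}$. In the first sum of (b), the terms are at most $N/M$ and the mean is at least $cNY^{-\kappa}$. In the other sums of weights, we may assume that no vertex of weight above $Y\ln^2N$ has $\xi_u>N/Y$. The remaining terms are at most $Y^3\ln^6N$, and the means are at least $cN$.

Statements (a)–(c) imply the following properties of the layers, also when $v$ is deleted.

(T1) If $V_n>Y$ and $V_{n-1}<N/Y$, then $S_n\ge V_n/2$.

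(T2) If $Y<V_n<N/Y$, then $T_{n+1}\ge cV_nY^{1-\kappa}$. If $V_n<N/Y$, then $h_{n+1}\le CY^{-\kappa}$.

(T3) If $1/Y\le h_n\le b$, then $h_{n+1}\asymp h_n^\kappa$ and $T_{n+1}\ge cNh_n^\kappa$. The vertices outside $L_0,\dots,L_{n+1}$ have $\sum w_u^2\le CNh_n^{\kappa-1}$.

(T4) If $\tau$ exists, there is a first index $\nu$ with $h_\nu>b$. The layers up to $L_{\nu+1}$ contain at least $cN$ vertices. The set $U$ of all other vertices has $\sum_Uw_u^2\le\rho N$ and $\sum_Uw_u^3\le CN$.

Property (T1) is immediate if $V_{n-1}<Y/2$ and follows from (a) otherwise. It ensures that $L_{n+1}$ contains the vertices counted in (a) at $x=V_n$, apart from $s$ and a deleted $v$. This gives the first part of (T2), and (b) at $x=N/Y$ gives the second. For (T3), note that $\psi(h)-h\ge c\psi(h)$ on $(0,b]$ by concavity, and that $S_{n+1}-T_{n+1}\le CNM^{-\kappa}$ by Eq. (4). Property (T4) follows from this growth together with (b) and (c).

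We call $s$ *typical* if (T1)–(T4) hold, a condition involving only $L_0,\dots,L_{\nu+1}$. For a typical target, the number of indices with $Y<V_n<N/Y$ is bounded. Also $h_{n+1}\ge(1+c)h_n$ in the range of (T3).

The last ingredient is that $h_n$ rarely visits a prescribed window. Let $A_h$ be the event that $s$ is typical and that $h_n\in[h,2h)\cap[1/Y,b]$ for some $n$. We claim that there is a function $g=g_h(s)\in[0,1]$ of the early stage with

$${\rm Prob}(A_h\,|\,\text{early stage})\le Cg^2,\qquad\mathbb Eg\le C/\ln(2+1/h).\tag{18}$$

When $h$ exceeds a small constant, we take $g=1$. Otherwise put $\omega=\ln N/\ln(1/h)\ge1$, and let $\sigma$ be the first index with $h_\sigma\ge1/Y$. By (T2), $\ln(1/h_\sigma)\asymp\ln N$. If $h_{\sigma+j}$ lies in the window, (T3) gives

$$\ln(1/h_\sigma)=\kappa^{-j}[\ln(1/h)+O(1)].$$

Thus $\kappa^{-j}\asymp\omega$, which leaves a bounded number of values of $j$. On $A_h$, therefore, $\ln V_\sigma$ lies within $C\omega$ of a nonrandom set of bounded size.

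To go back from $\sigma$ to $\tau$, define $\phi(x)=\min(x^{1/\kappa},N^{1-\kappa}x^\kappa)$ and $\Delta_n=\ln[V_{n+1}/\phi(V_n)]$. If $Y<V_n<N/Y$ and $S_n\ge V_n/2$, then

$${\rm Prob}(|\Delta_n|>t\,|\,L_0,\dots,L_n)\le Ce^{-ct}.\tag{19}$$

For the upper tail, separate the weights above and below $k$ and use Eq. (4). This gives ${\rm Prob}(S_{n+1}>k)\le CV_nk^{-\kappa}$. In addition, the mean of $S_{n+1}$ is at most $N\psi(V_n/N)\le CN^{1-\kappa}V_n^\kappa$, and $V_n\le\phi(V_n)$. Taking $k=e^tV_n^{1/\kappa}$ and applying Markov's inequality to the mean covers the two branches of $\phi$.

For the lower tail, take $k=e^{-t}\min(V_n^{1/\kappa},N/V_n)$ with $C\le t\le\frac12\ln Y$. Each vertex of weight in $(k,2k]$ has been reached by step $n+1$ with probability at least $ckV_n/N$, independently of the others. The mean number of these is at least $cV_nk^{-\kappa}\ge ce^{\kappa t}$. Except with probability $\exp(-ce^{\kappa t})$, their total weight is then at least $cV_nk^{1-\kappa}=ce^{-(1-\kappa)t}\phi(V_n)$. Larger deviations are covered by reducing $c$, since $\Delta_n\ge-\ln N$. This proves Eq. (19).

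In logarithmic coordinates $\phi^{-1}$ has slope at most $1/\kappa$, and $\sigma-\tau$ is bounded. Hence, on $A_h$, $\ln V_\tau$ lies within $C(\omega+\max_{\tau\le n<\sigma}|\Delta_n|)$ of a nonrandom set of bounded size. Let $D\omega$ be its distance from that set. By (T1) and Eq. (19), the first part of Eq. (18) holds with $g=e^{-cD}$. We set $g=0$ if $\tau$ does not exist.

For the second part, the bound on large layers just used shows that ${\rm Prob}(V_\tau>Y^{2/\kappa})$ is negligible. Below that value, (T1) gives $S_\tau\asymp V_\tau$. So $\ln V_\tau$ falls in $[t,t+1]$ with probability at most $Ce^{-t}G(e^{-t})\le C/\ln N$, up to a negligible term. Summing over $t$ gives $\mathbb Eg\le C\omega/\ln N$, as claimed.

We now prove Eqs. (6) and (7) by sorting the targets according to the moment at which $v$ is reached. Throughout, $n$ is the index with $v\in L_n$.

We begin with the targets for which $V_{n-1}\le Y$. For these, layers refer to the graph with $v$ deleted. Restoring $v$ leaves $L_0,\dots,L_{n-1}$ unchanged and adds $v$ to $L_n$. Given the deleted graph, $v$ is reached at such a step $n$ with probability $\asymp wS_{n-1}/N$. Call $n$ *regular* if it is slow and $S_n\le y$. We assign regular contributions to $\ell'$ and the others to $\ell''$. By Eq. (10), the mean of the latter is at most

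$$CNw^2\sum_n\mathbb E\Big[\frac{S_{n-1}}{w+T_n};\ V_{n-1}\le Y,\ n\text{ not regular}\Big].\tag{20}$$

Since $T_n\ge\min(S_n,M)$, we may replace $T_n$ by $S_n$, and then $\mathbb E$ by $\mathbb E_B$, with negligible errors.

If $S_n>y$, we use $1/S_n\le2\int_0^{1/y}e^{-\lambda S_n}d\lambda$. The range $\lambda<Y^{-2}$ contributes at most $2/Y$ to the sum in Eq. (20). By Eq. (15), the rest contributes at most $Cy^{\kappa-1}/\ln y$. If $S_n\le y$, then $n$ is not slow, and we use

$$\frac1{w+S_n}\le e^2\int_{1/y}^\infty e^{-\lambda(w+S_n)}d\lambda.$$

By Eq. (16), these terms contribute at most $Cw^{\kappa-1}/\ln^3y$. We have thus obtained the two terms of Eq. (7).

For the regular part, let $Z(z)$ count the targets $s$ for which $z\in L_{n-1}$ with $n$ regular. The regular part is at most $N\sum_{z\sim v}Z(z)$, where the sum runs over the neighbors of $v$. The numbers $Z(z)$ are independent of the edges of $v$, so

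$$\mathbb E\Big[\sum_{z\sim v}Z(z)\Big]^2\le w^2\,\mathbb E\Big[\frac1N\sum_zw_zZ(z)\Big]^2+\frac wN\sum_zw_z\,\mathbb EZ(z)^2.\tag{21}$$

The first bracket on the right equals $N^{-1}\sum_sf(s)$, where $f(s)=\sum_{n\ \rm regular}S_{n-1}\le Y$. Its mean is at most $eH(1/y)$ plus a negligible term. Its variance is negligible by Eq. (17) applied to $f/Y$. The first term is therefore at most $Cw^2y^{2\kappa}/\ln^2y$.

For the second term, fix a breadth-first tree rooted at $z$. A target counted by $Z(z)$ is joined to $z$ in this tree by a path $z=u_1,\dots,u_n=s$ with $n\le n_0$ and $w_{u_i}\le S_{n-i}\le k_i$. Two such paths coincide up to some $u_j$ and are disjoint afterwards. We sum over these configurations using $p_{uu'}\le w_uw_{u'}/N$ and Eq. (4). The vertex $u_j$ contributes at most $Ck_j^{2-\kappa}$, and every other vertex at level $i$ at most $Ck_i^{1-\kappa}$. The total power of $y$ is at most

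$$(1-\kappa)\sum_{1\le i<j}\kappa^i+(2-\kappa)\kappa^j+2(1-\kappa)\sum_{i>j}\kappa^i=\kappa+\kappa^j+\kappa^{j+1}\le2\kappa+\kappa^2.$$

The other factors amount to at most $n_0^3(C\ln^4y)^{2n_0}=y^{o(1)}$. Since $\kappa^2<1$ and $w\le y$, both terms of Eq. (21) comply with Eq. (6).

Next, we take the targets with $V_{n-1}>Y$, and layers refer to the full graph again. Atypical targets contribute negligibly and are assigned to $\ell''$. We also assign to $\ell''$ the typical targets with $h_{n-1}<1/y$. Given the preceding layers, $v$ joins $L_n$ with probability at most $wh_{n-1}$. By Eq. (10) and (T2), the bounded number of steps with $V_{n-1}<N/Y$ contribute at most $CNw^2Y^{\kappa-1}$ to the mean load, and $Y^{\kappa-1}$ is negligible. By Eq. (10), (T3) and Eq. (18), the steps with $1/Y\le h_{n-1}<1/y$ contribute at most

$$CNw^2\sum_{h=2^{-j}/y,\ j\ge1}\frac{h^{1-\kappa}}{\ln(1/h)}\le\frac{CNw^2y^{\kappa-1}}{\ln y}.$$

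Here we used that each window is visited a bounded number of times. Both contributions comply with Eq. (7).

The remaining targets are typical and have $h_{n-1}\ge1/y$. We condition on $L_0,\dots,L_{\nu+1}$. For $u\in L_{\nu+1}\cup U$, the traffic $X(u)$ is at most the size of the cluster of $u$ within $U\cup\{u\}$, whose edges are still unexamined. Any two vertices of this cluster are joined to $u$ by a tree with at most one branch point. In the sum over such trees, (T4) bounds the factor of an unbranched interior vertex by $\rho<1$. The factor of an end or a branch point in $U$ is at most $C$. Hence

$$\mathbb E\,[1+X(u)]^2\le Cw_u^2.\tag{22}$$

By the Cauchy–Schwarz inequality, the targets with $h_{n-1}>b$ then give a contribution to $\ell_v$ with second moment at most $CN^2w^2$. We assign it to $\ell'$, in accordance with Eq. (6).

Suppose now that $1/y\le h\le h_{n-1}<2h$ and $h_{n-1}\le b$. Given the layers and the deeper parent sets, Eq. (8) is a sum of independent terms, and $\theta_{zu}^2\le\theta_{zu}$. For $u\in L_j$ this gives

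$$\mathbb E\,[1+X(u)]^2\le\Big(1+\frac{CNw_u}{T_j}\Big)^2+\sum_{z\in L_{j+1}}q_{zu}\,[1+X(z)]^2.\tag{23}$$

Let $Q_j$ be the mean of $\sum_{u\in L_j}[1+X(u)]^2$ given $L_0,\dots,L_{\nu+1}$. Summing Eq. (23) over $u$, and using $\sum_uq_{zu}=1$ and (T3), we find

$$Q_j\le Q_{j+1}+CNh_{j-1}^{-2\kappa}h_{j-2}^{\kappa-1},\qquad n<j\le\nu.$$

Equation (22) and (T3) give $Q_{\nu+1}\le CNh^{\kappa-1}$. Since the $h_j$ grow geometrically and $h_n\asymp h^\kappa$, it follows that $Q_{n+1}\le CNh^{\kappa-1-2\kappa^2}$. We now apply Eq. (23) to $v$, with $q_{zv}\le Cw/(Nh^\kappa)$. Under the same conditioning,

$$\mathbb E\,X(v)^2\le Cw^2h^{-2\kappa}+Cw\,h^{-1-2\kappa^2}\le Cwy\,h^{-2\kappa}.\tag{24}$$

Let $B_h$ be the sum of $X(v)$ over the targets in this window. By the Cauchy–Schwarz inequality,

$$B_h^2\le\Big(\sum_sg_h(s)\Big)\Big(\sum_{s\ \text{in the window}}X(v)^2/g_h(s)\Big).$$

Equations (18) and (24) bound the mean of the second factor by $CNwy\,h^{-2\kappa}/\ln(2+1/h)$. By Eqs. (17) and (18), the first factor is at most $CN/\ln(2+1/h)$, except with negligible probability. It never exceeds $N$.

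On the exceptional event we assign $B_h$ to $\ell''$. By the Cauchy–Schwarz inequality again, this adds a negligible amount to $\mathbb E\ell''/N$. Otherwise we assign $B_h$ to $\ell'$. Summing the root mean squares over $h=2^j/y\le b$, $j\ge0$, gives at most

$$CN\sqrt{wy}\sum_h\frac{h^{-\kappa}}{\ln(2+1/h)}\le CN\sqrt{wy}\,\frac{y^\kappa}{\ln y}.$$

All targets are now accounted for, and Eqs. (6) and (7) are proved.

Finally, we prove Eq. (5), using layers in the graph with $v$ deleted once more. Suppose that $V_{n-1}\le Y$, that $S_n\le Y$, and that the component of $s$ has at least $cN$ vertices. If $v$ is reached at step $n$, then $R_n\ge cN/2$ in the full graph. Equation (10) and the inequality $w/(w+S_n)\ge e^{-S_n/w}$ give

$$\mathbb E\,\ell_v\ge cNw\sum_n\mathbb E\big[S_{n-1}e^{-S_n/w};\ V_{n-1}\le Y,\ S_n\le Y,\ \text{large component}\big].$$

If the branching process survives, it passes $Y$. By the coupling and (T4), the component is then large, up to an error that is negligible in this sum. Given $S_n$, the branching process dies out with probability $e^{-\lambda_*S_n}$. The terms with $V_{n-1}>Y$ are not slow, so Eq. (16) with $y=w$ bounds them. The remaining terms with $S_n>Y$ contribute at most $Ye^{-Y/w}$. Up to negligible terms, the sum is therefore at least

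$$H(1/w)-H(\lambda_*+1/w)-Cw^\kappa/\ln^3w.$$

By Eq. (15), this exceeds $cw^\kappa/\ln w$ for $w\ge y_0$. This proves Eq. (5), and with it Eqs. (1) and (2).

The logarithm suggests an origin for the value 2.2. The function $N/[\ell^2\ln(\ell/N)]$ has local exponent $2+1/\ln(\ell/N)$, which is independent of $\gamma$ and equals 2.2 at $\ell/N=e^5\approx150$. Likewise, the local exponent of the right side of Eq. (1) is $1-1/\ln(N/i)$, which equals the GKK value 0.8 at $N/i=e^5$. This comparison is only indicative, since our bounds are asymptotic and leave constant factors undetermined.

In conclusion, we have proved that the load distribution of the static model has the tail $1/(x\ln x)$, up to constant factors, for all $2<\gamma<3$ and all mean degrees. The universality conjectured by GKK thus holds in this model, with $\delta=2$ and a logarithmic correction that excludes every pure power law. The mean load at weight $w$ is of order $Nw^{\gamma-1}/\ln w$, which is smaller by a logarithm than the scaling form of Ref. [10]. Summing Eq. (1) over its range gives a total of order $N^2\ln\ln N$, in agreement with the known distances [11]. Our proof does not cover the marginal case $\gamma=3$, the largest hubs $i<N^{1-\epsilon}$, or the ensemble with an exactly fixed number of edges. It would be of interest to extend it to these cases, to directed and growing networks, and to the path-counting betweenness.

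---

[1] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

[2] K.-I. Goh, B. Kahng, and D. Kim, Phys. Rev. Lett. **87**, 278701 (2001).

[3] L. C. Freeman, Sociometry **40**, 35 (1977).

[4] K.-I. Goh, E. Oh, H. Jeong, B. Kahng, and D. Kim, Proc. Natl. Acad. Sci. USA **99**, 12583 (2002).

[5] M. Barthélemy, Phys. Rev. Lett. **91**, 189803 (2003); Eur. Phys. J. B **38**, 163 (2004).

[6] K.-I. Goh, C.-M. Ghim, B. Kahng, and D. Kim, Phys. Rev. Lett. **91**, 189804 (2003).

[7] E. Bareinboim and V. C. Barbosa, arXiv:0712.3924.

[8] G. Szabó, M. Alava, and J. Kertész, Phys. Rev. E **66**, 026101 (2002).

[9] B. Bollobás and O. Riordan, Phys. Rev. E **69**, 036114 (2004).

[10] O. Narayan and I. Saniee, arXiv:0906.4138.

[11] F. Chung and L. Lu, Proc. Natl. Acad. Sci. USA **99**, 15879 (2002); R. Cohen and S. Havlin, Phys. Rev. Lett. **90**, 058701 (2003).

[12] R. van der Hofstad, G. Hooghiemstra, and D. Znamenski, Electron. J. Probab. **12**, 703 (2007); R. van der Hofstad and J. Komjáthy, arXiv:1611.03639.

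[13] U. Brandes, Social Networks **30**, 136 (2008).

[14] D.-S. Lee, K.-I. Goh, B. Kahng, and D. Kim, Nucl. Phys. B **696**, 351 (2004).

[15] I. Norros and H. Reittu, Adv. Appl. Probab. **38**, 59 (2006).

[16] M. E. J. Newman, Phys. Rev. E **64**, 016132 (2001).

[17] T. Sellke, J. Appl. Probab. **20**, 390 (1983).

[18] P. L. Davies, J. Appl. Probab. **15**, 466 (1978).
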